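\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\par\noindent{\em Proof.\/}}{\hfill$\Box$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf UNUSUAL TRACKS IN NEUTRINO TELESCOPES:\\[2mm]
COUNTING MUONS WHICH CANNOT BE RESOLVED}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{8mm}

{\small Multiple production of weak bosons and similar processes yield a few
PeV muons which are too collinear to be separated in a neutrino telescope.
We show that the fluctuations of the light along their common track give a
lower limit on their number. A simple measure of the evenness of a track obeys
a sharp upper bound which depends on the number of particles, but not on their
energies, on the production mechanism or on the calibration of the detector.
The bound leads to a significance test valid for a single event. For a model
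of muon losses in water, read out ideally in 10~m windows, four muons of
comparable energy are distinguished from one at the level of $10^{-2}$ to
$2\times10^{-4}$ with one kilometer of track.}

\section{Introduction}

Neutrinos of $10^{17}$~eV probe the nucleon at the energy of the LHC, but very
few of them are detected and their flux is poorly known. A useful signature of
new physics should therefore be recognizable in individual events.

Domokos and Kovesi--Domokos \cite{dkd} proposed such a signature: a bright
cascade a few meters long, accompanied in some cases by energetic muons. They
suggested that a bundle of three or four nearly collinear muons would separate
multiple $W/Z$ production from processes with one leading muon. They did not
say how the bundle could be recognized. The present situation is as follows.
\begin{itemize}
\item Multi--muon signatures have been studied for multi--$W$ processes
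\cite{mr}, for microscopic black holes \cite{msv} and for Standard Model
dimuons \cite{zb}. Their identification rests on the separation of the tracks.
About 34~m is needed in IceCube \cite{zb}, and perhaps a few meters in water
\cite{huang}.
\item Bundles are known to lose energy more evenly than single muons. IceCube
uses this to reject atmospheric bundles of large multiplicity, with estimators
tuned on simulations; ref.~\cite{ic} uses bins of 120~m. Multiplicities of
atmospheric bundles are also estimated by machine learning \cite{ml}. These
methods rely on a simulated distribution of muon energies, which is not
available for an unknown process.
\item The same effect has been noted for dimuons \cite{zb}. A recent assessment
\cite{huang} is that overlapping tracks can in principle be distinguished
statistically, but that this is very difficult.
\end{itemize}

Here we turn the bundle signature into a quantitative test. Let $D$ be the
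energy recorded from a stretch of track of length $\Delta$, and let $\lambda$
be any inverse energy. We prove that a track made by at most $n$ particles
satisfies
\begin{equation}
\av{\lambda D\,e^{1-\lambda D}}\;\le\;\sqrt{c\,e^{1-c}}+\beta\Delta ,
\qquad c=n\kappa\Delta\le1 .
\label{eq:main}
\end{equation}
The constant $\kappa$ is fixed by direct pair production. To leading
logarithmic accuracy it is $14\alpha/9\pi X_0$, or 10~km$^{-1}$ in water. The
small second term accounts for the slowing down of the particles
($\beta\approx0.5$~km$^{-1}$).

We also find the best possible form of the first term for an arbitrary loss
spectrum, and derive error probabilities for a track of finite length. Finally
we show that, with short enough windows, every bundle of more than $n$ muons
violates the bound, however its energy is shared. We know of no earlier
multiplicity bound which holds uniformly in the energies.

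The closest antecedent of the method is the pair meter \cite{pm}, in which pair
showers measure the {\em energy\/} of a muon. The description of radiative
losses by a scale invariant jump process is standard, and has recently been
used for muon ranges \cite{smb}. The probabilistic tools are also standard
\cite{lp,hoeffding}.

\section{Muon Bundles in Some Scenarios of New Physics}

The scenarios of ref.~\cite{dkd} and their successors fall into two groups.
\begin{enumerate}
\item {\em One leading lepton.\/} In composite models one expects a hadronic
cascade and at most one hard muon, as in an ordinary charged current event.
\item {\em Many hard particles.\/} Multiple production of weak bosons
\cite{mr}, sphaleron transitions \cite{ess} and black hole decay \cite{msv}
can give several hard muons. If twenty bosons share $10^{17}$~eV, a decay muon
carries about 2.5~PeV. With a transverse momentum of 100~GeV it is 4~cm from
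the axis after one kilometer.
\end{enumerate}
A compact cascade does not by itself separate these groups from each other, or
from neutral current scattering, which also produces one. The number of hard
muons does, but in the second group it cannot be obtained from geometry. Nor
can it be obtained from the mean brightness of the track: radiative losses are
proportional to energy, so that four muons of energy $E$ are as bright as one
of energy $4E$.

\section{The Qualitative Appearance of an Unresolved Bundle}

Write the rate per unit length of collisions which remove a fraction $v$ of the
energy as $k(v)\,dv/v$. For $v$ above a few times $10^{-3}$, $k$ is roughly a
power, $v^{-q}$; the effective value in ref.~\cite{smb} is $q\approx0.74$. For
an exact power, muons of energies $E_i$ would produce the same spectrum of
showers as one muon of energy $(\sum E_i^q)^{1/q}$. Fluctuations would then say
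nothing about their number. Long stretches of track are dominated by losses in
this range, and so they are poorly suited to counting a few muons.

The power law ends at $v\sim m_e/m_\mu$. Below that, $k$ grows only as
$\kappa\ln(1/v)$. Each muon then contributes
$\kappa\ln(E_i/\varepsilon)+{\rm const}$ to the number of showers of energy
$\varepsilon$ per unit length and per unit $\ln\varepsilon$. The {\em height\/}
of the summed spectrum depends on the energies. Its {\em slope\/} is $\kappa$
times the number of muons.

The soft showers overlap and cannot be counted one by one. However, they
determine the typical reading of a short window. If their spectrum has a small
slope, the readings are spread over a wide range of $\ln D$ and cannot cluster
near any value $1/\lambda$. The quantity
\begin{equation}
U=\lambda D\,e^{1-\lambda D},\qquad 0\le U\le1,
\end{equation}
measures this clustering. It equals 1 at $D=1/\lambda$, and it is small for
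both dim and bright windows. A catastrophic loss thus counts as one bright
window, whatever its size.

\section{Calculation of the Track Fluctuations}

We use the following simplifications. The theorems below are exact
consequences of them.
\begin{itemize}
\item The particles move along one line and lose energy independently.
\item Within a window, the collisions of particle $i$ form a Poisson process of
rate $k_i(v)\,dv/v$, with $0<v<1$. Each removes the fraction $v$ of the current
energy. The spectrum $k_i$ belongs to a given family ${\cal K}$, and may depend
on the species and on the energy at the entrance of the window. For all
$k\in{\cal K}$,
\begin{equation}
\int_0^1\frac{dv}{v}\,k(v)\ln\frac1{1-v}\le\beta .
\end{equation}
\item The reading $D$ of a window is the sum of the losses, each multiplied by
a response $w\ge0$. The response vanishes outside a stretch of length $\Delta$,
and different windows have disjoint stretches. It may vary with position and
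fluctuate independently from shower to shower, with a finite mean and a
distribution which does not depend on the size of the loss. It need not be
known. We call $w=1$ the ideal response.
\item Ionization and other additive contributions are omitted at first. Their
effect is bounded in eq.~(\ref{eq:add}).
\end{itemize}

For each spectrum define
\begin{equation}
\psi(s)=\int_0^1\frac{dv}{v}\,k(v)\,(1-e^{-sv}),\qquad
g(s)=s\psi'(s)=s\int_0^1 dv\,k(v)\,e^{-sv}.
\end{equation}
Since $te^{-t}\le1-e^{-t}$, we have $0\le g\le\psi$. Further, let
\begin{equation}
M(\tau)=\sup_{k\in{\cal K},\;s\ge0}\,[\tau g(s)-\psi(s)],\qquad
u(x)=\inf_{\tau>0}\frac{e^{xM(\tau)}}{\tau}.
\label{eq:u}
\end{equation}
Taking $s=0$ shows that $M\ge0$, so $u$ is nondecreasing.

\subsection{A Single Window}

Let $E_i$ be the energies at the entrance of the window. Label a collision by
$p=(i,x,v,w)$, where $x$ is its position, and put $d_p=wvE_i$. Let $Y_p$ be the
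sum of $y=-\ln(1-v)$ over the earlier collisions of the same particle in the
window. Then
\[
D=\sum_p d_p\,e^{-Y_p}.
\]
We first compare $D$ with $D_0=\sum_p d_p$, in which the energies are frozen.
Let $U_0$ be the corresponding value of $U$. We claim that
\begin{equation}
|\av{U}-\av{U_0}|\le\beta\Delta ,
\label{eq:frozen}
\end{equation}
for any number of particles.

If $D_0=0$, then $D=0$. Otherwise, convexity of the exponential gives
\[
0\le\ln\frac{D_0}{D}\le\sum_p\frac{d_p}{D_0}\,Y_p .
\]
Let $\mu$ be the intensity of the collisions. The Mecke formula \cite{lp}
states that the mean of a sum over the points of a Poisson process equals the
$\mu$--integral of the mean of the summand, with the point in question added to
the process. We apply it to the sum over $p$, and then to the sum over
collisions $p'$ which defines $Y_p$:
\begin{align*}
\Big\langle\sum_p\frac{d_pY_p}{D_0}\Big\rangle
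&=\int\mu(dp)\int_{p'\prec p}\mu(dp')\;y_{p'}
\Big\langle\frac{d_p}{D_0+d_p+d_{p'}}\Big\rangle\\
&\le\beta\Delta\int\mu(dp)\Big\langle\frac{d_p}{D_0+d_p}\Big\rangle
=\beta\Delta\;{\rm Prob}(D_0>0).
\end{align*}
Here $p'\prec p$ means an earlier collision of the same particle, and terms
with $d_p=0$ are dropped. Finally,
$|dU/d\ln D|=|t(1-t)|\,e^{1-t}<0.85$, where $t=\lambda D$. This proves
eq.~(\ref{eq:frozen}).

The frozen problem can be solved exactly. The Laplace functional of a Poisson
process \cite{lp} gives $\av{e^{-\lambda D_0}}=e^{-\Psi}$. Differentiating in
$\lambda$, we obtain
\begin{equation}
\av{U_0}=G\,e^{1-\Psi},
\label{eq:exact}
\end{equation}
where
\[
\Psi=\sum_i\int_0^\Delta dx\,\av{\psi_i(\lambda E_iw)}_w ,\qquad
G=\sum_i\int_0^\Delta dx\,\av{g_i(\lambda E_iw)}_w .
\]
All the unknown quantities enter $\Psi$ and $G$ through the same argument. This
allows us to eliminate them.

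\begin{theorem}
For at most $n$ particles, with any energies, any response and any
$\lambda>0$,
\begin{equation}
\av{U}\le u(n\Delta)+\beta\Delta .
\label{eq:ceiling}
\end{equation}
If ${\cal K}$ consists of one nonzero spectrum, $u(n\Delta)$ is the exact
supremum of $\av{U_0}$. The supremum of $\av U$ then differs from $u(n\Delta)$
by at most $\beta\Delta$.
\end{theorem}

\begin{proof}
The inequality $\tau g-\psi\le M(\tau)$ holds for each particle, position and
value of $w$. Hence $\tau G-\Psi\le n\Delta M(\tau)$. Using
$\tau G\le e^{\tau G-1}$,
\[
G\,e^{1-\Psi}\le\frac{e^{\tau G-\Psi}}{\tau}\le\frac{e^{n\Delta M(\tau)}}{\tau}.
\]
Minimizing over $\tau$ and using eq.~(\ref{eq:frozen}) gives
eq.~(\ref{eq:ceiling}).

For the converse put $x=n\Delta$, and let $C$ be the closed convex hull of the
curve $(\psi(s),g(s))$, $s\ge0$. With $n$ equal energies and a piecewise
constant response, $(\Psi,G)/x$ comes arbitrarily close to any point of $C$. As
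$0\le g\le\psi$ on $C$, the function $xg\,e^{1-x\psi}$ attains its maximum
there, at a point $(\psi_*,g_*)$ with $g_*>0$. The derivative of
$\ln g-x\psi$ from this point towards any other point of $C$ cannot be
positive:
\[
(g-g_*)/g_*-x(\psi-\psi_*)\le0 .
\]
For $\tau=1/(xg_*)$ this says that $M(\tau)\le1/x-\psi_*$. Therefore
$u(x)\le xg_*e^{1-x\psi_*}$, which is the required reverse inequality.
\end{proof}

One property of the spectrum is enough to give a closed form.

\begin{theorem}
If $sg'(s)\le\kappa$ for all $s$ and all $k\in{\cal K}$, and
$c=n\kappa\Delta\le1$, then $u(n\Delta)\le\sqrt{c\,e^{1-c}}$. Thus
eq.~(\ref{eq:main}) holds.
\end{theorem}

\begin{proof}
Let $\tau\ge1$. Where $g(s)\le\kappa$, we have
$\tau g-\psi\le(\tau-1)\kappa\le\kappa(\tau^2-1)/2$. Where $g(s)>\kappa$,
choose $s_1<s$ with $g(s_1)=\kappa$. Then $\psi(s_1)\ge\kappa$, and
\[
\psi(s)=\psi(s_1)+\int_{s_1}^s\frac{dt}{t}\,g(t)
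\ge\kappa+\frac1\kappa\int_{s_1}^s dt\,g(t)g'(t)
=\frac{g(s)^2+\kappa^2}{2\kappa}.
\]
Maximizing over $g$, we again find $\tau g-\psi\le\kappa(\tau^2-1)/2$. Insert
this bound on $M$ in eq.~(\ref{eq:u}) and take $\tau=c^{-1/2}$.
\end{proof}

It remains to find $\kappa$. We take the Kokoulin--Petrukhin cross section for
direct pair production by a lepton of mass $m_\ell$, as given in
ref.~\cite{drss}. For small $v$ and complete screening, its leading logarithm
is
\begin{equation}
k_{\rm pair}(v)=\frac{\alpha}{3\pi X_0}\int_0^1d\rho\,B,\qquad
\xi=\Big(\frac{m_\ell v}{2m_e}\Big)^2(1-\rho^2),
\end{equation}
\[
B=\big[2+\rho^2+\xi(3+\rho^2)\big]\ln\Big(1+\frac1\xi\Big)
+\frac{1-\rho^2}{1+\xi}-(3+\rho^2),
\]
where $X_0$ is the radiation length. Differentiation gives
\[
-\xi\frac{\partial B}{\partial\xi}
=\frac{2+\rho^2}{1+\xi}+\frac{(1-\rho^2)\xi}{(1+\xi)^2}
-(3+\rho^2)\,\xi\Big[\ln\Big(1+\frac1\xi\Big)-\frac1{1+\xi}\Big].
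\]
The square bracket is positive, and the first two terms add up to at most
$2+\rho^2$. Since $\xi\propto v^2$,
\begin{equation}
-v\,k'_{\rm pair}(v)\le\kappa_0=\frac{14\alpha}{9\pi X_0}.
\end{equation}
For $X_0=36.1$~cm this is $10.0$~km$^{-1}$. The mass has dropped out, so the
same constant applies to a $\tau$ lepton before it decays.

Now write $k=k_{\rm pair}+r$ on $0<v<\infty$, with $k=0$ for $v>1$. Suppose
that the values of the remainder $r$ lie in an interval of length $h$. From the
definition of $g$,
\[
sg'(s)=\int_0^\infty dt\,e^{-t}\,\big[-vk'_{\rm pair}\big]_{v=t/s}
+\int_0^\infty dt\,(1-t)\,e^{-t}\,r(t/s)\le\kappa_0+\frac he .
\]
In the last step we used that $(1-t)e^{-t}$ integrates to zero, while its
positive part integrates to $1/e$. Bremsstrahlung and photonuclear scattering
have $h$ of the order of 1~km$^{-1}$. They raise $\kappa$ by a few percent, so
the bound is insensitive to the poorly known photonuclear cross section.
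Corrections beyond the leading logarithm can be included by inserting tabulated
spectra directly in eq.~(\ref{eq:u}).

We also need a lower bound on the signal. Take $N$ muons with a common spectrum
and ideal response. The inequality of arithmetic and geometric means, applied
to $G$ in eq.~(\ref{eq:exact}), gives
\begin{equation}
\av U\ge\prod_{i=1}^N f(\lambda E_i)^{1/N}-\beta\Delta,\qquad
f(s)=N\Delta\,g(s)\,e^{1-N\Delta\psi(s)} .
\label{eq:floor}
\end{equation}

Finally, suppose that the reading is changed to $D+\eta\ge0$ by ionization,
soft muons or noise. As $|dU/dD|\le e\lambda$, the mean changes by
\begin{equation}
|\delta\av U|\le e\lambda\av{|\eta|},
\label{eq:add}
\end{equation}
whatever the correlation between $\eta$ and $D$. For the bundle of Section~2 we
shall have $1/\lambda\approx15$~TeV. Ionization, about 3~GeV in 10~m, then
contributes $5\times10^{-4}$ per particle.

\subsection{The Entire Track}

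Consider $m$ successive windows, which may belong to one track or to several.
Their readings are correlated, since a hard collision dims the rest of the
track. This causes no difficulty, because Theorem~1 holds for all energies at
the entrance of a window. For the same reason, the scale $\lambda_j$ used in
window $j$ may be any function of the earlier readings. Let $\bar U$ be the
average of the $U_j$, and let
\[
K(t,u)=t\ln\frac tu+(1-t)\ln\frac{1-t}{1-u}.
\]

\begin{theorem}
Let $u_n$ be the right side of eq.~(\ref{eq:ceiling}) or, under the hypothesis
of Theorem~2, of eq.~(\ref{eq:main}). If no window contains more than $n$
particles, then for $u_n<t<1$,
\begin{equation}
{\rm Prob}(\bar U\ge t)\le e^{-mK(t,u_n)} .
\label{eq:p}
\end{equation}
For any bundle, let $A$ be the event that the mean of each $U_j$, given the
history before window $j$, is at least $u_-$. Then for $0<t<u_-$,
\begin{equation}
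{\rm Prob}(\bar U\le t\ \mbox{and}\ A)\le e^{-mK(t,u_-)} .
\label{eq:miss}
\end{equation}
\end{theorem}

\begin{proof}
We use Hoeffding's argument \cite{hoeffding}. Since $0\le U_j\le1$, we have
$e^{\theta U_j}\le1+(e^\theta-1)U_j$. The history before window $j$ fixes the
entrance energies and $\lambda_j$, so the conditional mean of $U_j$ is at most
$u_n$. Averaging over the windows from the last to the first, for $\theta>0$,
\[
{\rm Prob}(\bar U\ge t)\le e^{-m\theta t}\av{e^{m\theta\bar U}}
\le\big[e^{-\theta t}(1-u_n+u_ne^\theta)\big]^m .
\]
The choice $e^\theta=t(1-u_n)/[u_n(1-t)]$ gives eq.~(\ref{eq:p}). For
eq.~(\ref{eq:miss}), replace $U_j$ by 1 whenever its conditional mean is below
$u_-$. This changes nothing on $A$, and the same argument applies with
$\theta<0$.
\end{proof}

An observed $\bar U>u_n$ thus rejects ``$n$ particles or fewer'' with a
$p$--value of at most $e^{-mK(\bar U,u_n)}$. No Gaussian approximation is
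involved. If one tries $J$ preassigned values of $\lambda$ and keeps the best,
the $p$--value is multiplied by $J$.

The next result shows that no sharing of the energy hides a muon from this test
in principle.

\begin{theorem}
Assume ideal response and one spectrum, with $g(s)=\kappa_0\ln s+O(1)$ as
$s\to\infty$. Fix a track length $L$ and integers $N>n\ge1$. One can choose
$\lambda$ and $t$, depending on $\Delta$ but not on the energies, with the
following property. As $\Delta=L/m\to0$, the probability of $\bar U\ge t$ tends
to 0 for every bundle of at most $n$ muons, and to 1 for every bundle of $N$
muons with positive energies.
\end{theorem}

\begin{proof}
For $s\ge1$, integration gives $\psi=\frac12\kappa_0\ln^2s+O(1+\ln s)$. For
$s\le1$, $g$ is bounded. Hence $M(\tau)=\frac12\kappa_0\tau^2+O(\tau)$ for
large $\tau$. With $\tau=(n\kappa_0\Delta)^{-1/2}$ we get
\[
u_n\le\sqrt{en\kappa_0\Delta}+O(\Delta).
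\]
Put $c=N\kappa_0\Delta$ and $\lambda=E_*^{-1}\exp(c^{-1/2})$, where $E_*$ is
any fixed energy. By Markov's inequality for the logarithmic loss, all $N$
muons keep a fraction $\delta$ of their initial energy over the whole track,
except with probability at most $N\beta L/\ln(1/\delta)$. While they do,
$\ln\lambda E_i=c^{-1/2}+O(1)$. Then $G=\sqrt c+O(c)$ and
$\Psi=\frac12+O(\sqrt c)$, so each conditional mean is
\[
\sqrt{eN\kappa_0\Delta}+O(\Delta).
\]
Choose $t=\sqrt{e(n+\frac12)\kappa_0\Delta}$. For positive $a\ne b$,
\[
K(a\sqrt\Delta,b\sqrt\Delta)=\sqrt\Delta\,\big[a\ln(a/b)-a+b\big]+O(\Delta),
\]
and the square bracket is positive. Both exponents in Theorem~3 therefore grow
at least as $\Delta^{-1/2}$. Let $\Delta\to0$, and then $\delta\to0$.
\end{proof}

Real showers are several meters long, so this limit cannot be taken in
practice. We now examine finite windows.

\subsection{Numerical Values in Water}

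To obtain numbers which can be checked by hand, we use the model spectrum
\begin{equation}
k(v)=\kappa_0\big[{\rm E}_1(60v)+0.04\,\Theta(\tfrac12-v)\big],\qquad
\kappa_0=10\ {\rm km}^{-1},
\label{eq:model}
\end{equation}
where ${\rm E}_1$ is the exponential integral. The first term represents pair
production. It has the slope derived above and a mean fractional loss of
0.17~km$^{-1}$. The second represents the hard processes and adds
0.20~km$^{-1}$. Both figures are close to those for PeV muons in water. The
model has $\beta=0.40$~km$^{-1}$.

Put $z=s/60$, $g=\kappa_0\hat g$ and $\psi=\kappa_0\hat\psi$. Up to terms of
order $e^{-60}$,
\[
\hat g=\ln(1+z)+0.04\,(1-e^{-30z}),\qquad
\hat\psi=-{\rm Li}_2(-z)+0.04\int_0^{30z}\frac{dt}{t}\,(1-e^{-t}).
\]
For $z\ge\frac12$ the last integral is $\ln z+3.978$ to the accuracy shown. The
function $H=z\,d\hat g/dz=z/(1+z)+1.2\,z\,e^{-30z}$ is less than 1, so
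Theorem~2 holds with $\kappa=\kappa_0$.

To evaluate $u$, put $c=n\kappa_0\Delta$. For $z\ge\frac12$ we have $\hat g<z$,
and hence
\[
\frac{d\ln H}{d\ln z}\le\frac1{1+z}<\frac H{\hat g}=\frac{d\ln\hat g}{d\ln z}.
\]
Thus $H/\hat g$ decreases in this range. Let $z_*\ge\frac12$ solve
$H=c\hat g^2$, and take $\tau=1/[c\hat g(z_*)]$. Then $\tau\hat g-\hat\psi$ has
its only maximum on $z\ge\frac12$ at $z_*$, with the value $1/c-\hat\psi(z_*)$.
For $z<\frac12$ it is below $0.45(\tau-1)$, which is smaller in every row of
Table~1. It follows that $u=c\hat g\,e^{1-c\hat\psi}$ at $z_*$. In this model
the supremum is attained by $n$ muons of equal energy with ideal response.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline
$n$ & $c$ & $z_*$ & $\hat g$ & $\hat\psi$ & $u(n\Delta)$\\
\hline
1 & 0.1 & 20   & 3.0845 & 6.3617 & 0.4438\\
2 & 0.2 & 6.75 & 2.0877 & 3.5606 & 0.5568\\
3 & 0.3 & 3.9  & 1.6292 & 2.5430 & 0.6195\\
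4 & 0.4 & 2.7  & 1.3483 & 1.9963 & 0.6597\\
\hline
\end{tabular}
\caption{The sharp bound for $\Delta=10$~m. The functions are evaluated at the
rounded $z_*$ shown; $u$ is stationary in $z_*$.}
\end{table}

Adding $\beta\Delta=0.004$ and rounding up, we have $u_1=0.448$ and
$u_2=0.561$. Equation~(\ref{eq:main}), which does not use the shape of the
spectrum, gives $u_1=0.500$.

Table~2 compares these bounds with four signals. The rows with equal energies
follow from Table~1. For energies in the ratio $1:2:4:8$ we take $z_i=1,2,4,8$,
which gives $G=0.5758$ and $\Psi=0.9118$ in eq.~(\ref{eq:exact}). In the last
row the energies may vary in any way within $1.5\le z_i\le5$. The function $f$
of eq.~(\ref{eq:floor}) has a single maximum in this interval, and its values
at the ends are 0.613 and 0.606. In each row we have subtracted $\beta\Delta$
and rounded down.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
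\hline
 & & \multicolumn{3}{c}{$mK$ for 1 km, against}\\
Bundle & $\av U\ge$ & $n=1$ & $n=1$, eq.~(\ref{eq:main}) & $n=2$\\
\hline
4 muons, equal            & 0.655 & 8.7 & 4.9 & 1.8\\
4 muons, $1:2:4:8$        & 0.624 & 6.2 & 3.1 & 0.8\\
3 muons, equal            & 0.615 & 5.6 & 2.7 & 0.6\\
4 muons, $1.5\le z_i\le5$ & 0.602 & 4.8 & 2.1 & 0.3\\
\hline
\end{tabular}
\caption{The exponent in eq.~(\ref{eq:p}) for 100 ideal windows of 10~m, when
$\bar U$ takes the value in the second column. No trial factor is included. The
first three rows keep the $z_i$ fixed along the track; the last allows the
energies to change.}
\end{table}

One kilometer of track thus rejects a single muon of {\em any\/} energy with a
$p$--value between $2\times10^{-4}$ and $10^{-2}$. Five standard deviations
($mK\approx15$) correspond to between 1.7 and 3.2~km. For the last row both
kinds of error can be bounded together: with 300 windows and $t=0.525$, the
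right sides of eqs.~(\ref{eq:p}) and (\ref{eq:miss}) are each below 3\%.

The length of the window matters. For $\Delta=20$~m, the rows $c=0.2$ and
$c=0.4$ of Table~1 describe one and four muons, and the exponent 8.7 falls to
2.7. For $\Delta=120$~m, the largest values of $f$ are about 0.76 for one muon
and 0.79 for four. The discrimination is then lost, as anticipated in
Section~3.

\section{Discussion}

The signature of ref.~\cite{dkd} can now be stated as a test. One selects a
bright cascade followed by a track, divides the track beyond the cascade into
short windows, and evaluates $\bar U$. The two groups of scenarios behave
differently.
\begin{itemize}
\item With one leading muon, eq.~(\ref{eq:p}) holds with $n=1$. This is so for
any neutrino flux, cross section and inelasticity, and for any linear
calibration of the windows.
\item With three or four muons of comparable energy, as expected in multiple
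$W/Z$ production, the bound is violated by the margins of Table~2, even if the
muons have no measurable separation.
\end{itemize}
The vertex is not used, so the test also applies to bundles produced outside
the detector.

The result has several limitations. The theorems hold for any loss spectrum
satisfying their hypotheses, but the tables refer to the model (\ref{eq:model})
and to ideal windows. We have performed no detector simulation, and we have not
shown that an existing telescope can read 10~m windows separately. An unknown
gain can weaken the test but cannot invalidate it. Leakage between windows is
different, because it makes a track look more even. It must be bounded through
eq.~(\ref{eq:add}), or included in $\Delta$. In the latter case, if the windows
split into $R$ equal families with disjoint stretches, H\"older's inequality
gives eq.~(\ref{eq:p}) at fixed $\lambda$ with $m$ replaced by $m/R$.

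We also do not claim that $\bar U$ is the most powerful statistic. A likelihood
built on an exact simulation of a given scenario may do better for that
scenario. The advantage of eq.~(\ref{eq:p}) is that it needs no such input.

Lastly, the test establishes the multiplicity of a bundle and not its origin.
Atmospheric bundles must be removed by direction or by requiring a contained
vertex. Charm and $W$ production give Standard Model dimuons \cite{zb}. They
can be excluded on grounds of rate or by testing $n=2$, which according to
Table~2 takes at least five times more track.

For the design of future telescopes, the conclusion is that longitudinal
resolution can replace transverse resolution. Separating the muons of an
unusual event would require an accuracy of centimeters across the track,
whereas showing that there are several requires about ten meters along it.

\begin{thebibliography}{99}
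\bibitem{dkd} G.~Domokos and S.~Kovesi--Domokos, {\em Unusual events in
neutrino telescopes: signatures of new physics}, hep-ph/9407201.
\bibitem{mr} D.A.~Morris and A.~Ringwald, {\em Cosmic ray signatures of
multi--W processes}, hep-ph/9308269.
\bibitem{msv} K.J.~Mack, N.~Song and A.C.~Vincent, {\em Signatures of
microscopic black holes and extra dimensions at future neutrino telescopes},
arXiv:1912.06656.
\bibitem{zb} B.~Zhou and J.F.~Beacom, {\em Dimuons in neutrino telescopes: new
predictions and first search in IceCube}, arXiv:2110.02974.
\bibitem{huang} G.-y.~Huang, {\em Rare processes in ultrahigh--energy
tau--lepton transport}, arXiv:2607.29268.
\bibitem{ic} IceCube Collaboration, {\em Probing the PeV region in the
astrophysical neutrino spectrum using $\nu_\mu$ from the southern sky},
arXiv:2502.19776; see also arXiv:2409.01740.
\bibitem{ml} P.~Kalaczy\'nski (for the KM3NeT Collaboration), arXiv:2503.01433;
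IceCube Collaboration, arXiv:2506.19241.
\bibitem{pm} R.P.~Kokoulin and A.A.~Petrukhin, Nucl.\ Instrum.\ Meth.\
{\bf A263} (1988) 468; for an application see arXiv:0911.1692.
\bibitem{smb} S.A.~Meighen-Berger, {\em Estimating high--energy neutrino
effective areas from muon propagation}, arXiv:2609.40188; see also
S.~Palmisano, D.~Redigolo, M.~Tammaro and A.~Tesi, arXiv:2607.13143.
\bibitem{lp} G.~Last and M.~Penrose, {\em Lectures on the Poisson Process}
(Cambridge University Press, 2017), Chapters 3 and 4.
\bibitem{hoeffding} W.~Hoeffding, J.\ Amer.\ Statist.\ Assoc.\ {\bf 58}
(1963) 13.
\bibitem{ess} J.~Ellis, K.~Sakurai and M.~Spannowsky, {\em Search for
sphalerons: IceCube vs.\ LHC}, arXiv:1603.06573.
\bibitem{drss} S.I.~Dutta, M.H.~Reno, I.~Sarcevic and D.~Seckel,
{\em Propagation of muons and taus at high energies}, hep-ph/0012350.
\end{thebibliography}

\end{document}
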